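# A Short Proof of Exponential Stabilization Time in Weighted Minority Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a minority process, the nodes of a weighted graph keep recoloring themselves to avoid the colors of their neighbors. Papp and Wattenhofer proved that this can take exponentially many steps under every schedule, even if a node may only switch when an arbitrarily large fixed fraction of its neighborhood has its color. We give a short, self-contained proof of their theorem. We describe a circuit with four kinds of gates, analyze it with one invariant and one counting identity, and then replace each gate by a path on four nodes. The resulting graphs have bounded degree and explicit node weights. One argument covers every value of the switching parameter, in the adversarial, benevolent and concurrent models alike.

## 1 Introduction

Consider a colored graph in which every node wants to differ from its neighbors. In a minority process, a dissatisfied node moves to the color that carries the least weight in its neighborhood, which may in turn make other nodes dissatisfied. The stabilization time counts the steps until all nodes are content. Such processes model anti-coordination, for example among transmitters choosing frequencies, with weights expressing that some neighbors matter more than others.

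One might hope to speed up stabilization in two ways: by choosing the order of the switches well, or by forbidding switches that gain little. Papp and Wattenhofer [7] showed that even both measures together fail. For every proportional switching threshold, there are sparse node-weighted graphs on $n$ nodes where every run takes $2^{\Theta(n)}$ steps.

Their proof first builds a graph with one long run. It then excludes all shortcuts by equipping each level of the graph with a controller, made of logical gates, a state chain that records the progress of a recursive procedure, and pacer systems that reset these gadgets after use.

This paper proves the same theorem without a controller. We keep their mechanism for increasing the number of switches from one level to the next, but we arrange its parts in a ring whose own state determines what happens next. The ring ends each round in a rotated and complemented copy of its starting state, so nothing needs to be reset. We also do not prescribe an order in which the levels act. We only show that the process cannot stop before each level has switched a constant factor more often than the previous one.

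Section 5 carries this out for an abstract circuit, where no weights appear. Section 6 turns the circuit into a node-weighted graph and proves the main theorem.

## 2 Related Work

Exponential stabilization time was shown for weighted majority processes in [3] and for weighted minority processes in [7]. In unweighted graphs, minority processes can take almost quadratic time under every schedule [8].

If any improvement justifies a switch, a two-color minority process is local search for Max-Cut. Instances on which all runs are exponentially long follow from the work of Schäffer and Yannakakis [9]. Monien and Tscheuschner [5] obtained such instances of degree four, and Michel and Scott [4] gave a much simpler construction. There are recent constructions of this kind for other constraint problems [1, 2]. None of these results imposes a proportional threshold. In particular, the graphs of [4] have signed edge weights, and they rely on switches whose gain is a vanishing fraction of the weighted degree. For the proportional rule, we know of no proof other than [7].

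Several of our ingredients come from earlier work. From [7] we take the sliding control sequence, in which $k$ nodes switch $k-2$ times each and thereby switch a common neighbor $k$ times, as well as the use of buffers between levels. The observations in Section 4 and Appendix A also follow [7]. Balancing a node at its threshold, so that very light neighbors decide when it moves, is a device used in both [7] and [4].

Our gates are variants of the C-element from asynchronous circuit design, and our buffers are Muller pipelines [6, 10]. Theorem 1(a) is a form of the semi-modularity of Muller and Bartky [6]. What we add is the self-scheduling ring with its analysis, and the four-node implementation of a gate. The proofs use no external results.

## 3 Models and Notation

**Preliminaries.** Graphs are simple and undirected, and each node $v$ has a weight $w(v)>0$. A *state* colors each node black or white. An edge is a *conflict* if its endpoints have the same color. For a given node, $W_S$ and $W_O$ denote the total weight of its neighbors of the same and of the other color, respectively.

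**Switching rule.** Fix $\lambda\in(0,1)$. Under *proportional switching* (Rule II in [7]), a node is *switchable* if $W_S-W_O\ge\lambda(W_S+W_O)$. Equivalently,
$$W_S\ge\Lambda\, W_O,\qquad\text{where }\ \Lambda=\frac{1+\lambda}{1-\lambda}>1 .$$
Constants in asymptotic notation may depend on $\lambda$.

We say that $v$ *follows* a neighbor $u$ if $u$ weighs at least $\Lambda$ times as much as all other neighbors of $v$ together. In this case, $v$ is switchable exactly when $uv$ is a conflict.

**Models.** A *step* changes the colors of a nonempty set of switchable nodes. A state is *stable* if it has no switchable node. A *run* starts from a given initial state and takes steps for as long as the state is not stable.

In the sequential adversarial (SA) and sequential benevolent (SB) models, each step switches one node, chosen to make the run as long or as short as possible, respectively. In the concurrent benevolent model (CB), arbitrary steps may be used to make the run as short as possible. We bound the length of all runs, which covers these three models as well as synchronous and randomized schedules.

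## 4 Basic Observations

**Edge weights.** Give each edge $uv$ the weight $w(u)w(v)$. From the viewpoint of $v$, this multiplies both $W_S$ and $W_O$ by $w(v)$, so the runs do not change. It therefore suffices to construct node-weighted graphs.

**Upper bound.** With these edge weights, switching a single node strictly decreases the total weight of the conflicts. So does switching a set of pairwise non-adjacent nodes. A run made of such steps never repeats a state, and hence has fewer than $2^n$ steps.

**More colors.** Additional colors can be made unattractive by attaching leaves of these colors to every node. Appendix A gives the details.

## 5 Construction of the Circuit

A *circuit* consists of *gates*, each holding a value in $\{0,1\}$. Each gate has some other gates as its *inputs* and some as its *guards*. Certain gates are called *hubs*.

- An ordinary gate is *primed* if all its inputs differ from it. A hub is primed if all but at most one of its inputs differ from it.
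- A gate is *ready* if it is primed and all its guards agree with it.

A ready gate may *fire*, which flips its value. A configuration is *reachable* if it arises from the initial one by firing ready gates one at a time.

Fix $k\ge4$ and $L\ge1$. Our circuit has a special gate $h^0$, the *source*, which has value $0$, has no inputs or guards, and by convention is never primed. Below it are levels $i=1,\dots,L$. Level $i$ consists of a hub $h^i$ and $k$ *lanes*, where lane $j$ consists of three ordinary gates $a_j,b_j,c_j$. Lane indices are always read and compared modulo $k$.

| Gate of level $i$ | Inputs | Guards | Initial value |
|---|---|---|---|
| $a_j$ | $h^{i-1}$ | $b_j$ | $1$ |
| $b_j$ | $a_j$ | $c_{j-1}$ and $h^i$ | $1$ if $j=0$, else $0$ |
| $c_j$ | $b_j$ and $b_{j+1}$ | none | $1$ if $j=0$, else $0$ |
| $h^i$ | $c_0,\dots,c_{k-1}$ | the $a$-gates of level $i+1$ (none if $i=L$) | $0$ |

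**Theorem 1.** *The circuit has the following properties.*

*(a) In a reachable configuration, no ready gate is an input of a primed gate or a guard of a ready gate.*

*(b) Any firing sequence that starts in the initial configuration and ends with no gate ready fires $h^L$ at least $\left(\frac{k}{k-2}\right)^L$ times.*

The idea is that two of the $k$ lanes rest between consecutive firings of a hub, and that the resting pair travels around the ring. For $k=6$, the values $c_0\dots c_5$ at the start and after each firing of the hub are
$$100000\to101111\to001000\to111011\to000010\to111110\to100000 .$$
The hub has fired six times, while each $c_j$ has fired only four times. The rest of this section proves the theorem.

**Rounds.** Fix a level $i$ and write $h=h^i$. *Round $t$* is the period in which $h$ has fired exactly $t$ times. Call a $b$- or $c$-gate of this level *turned* if it differs from $h$, and *unturned* otherwise. We claim that the following holds throughout round $t$.

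> **(I)** The gates $b_t,c_t$ are turned, and $b_{t+1},c_{t+1}$ are unturned. If $j\ne t$ and $c_j$ is turned, then so are $b_j$ and $b_{j+1}$.

Whenever (I) holds, it has three consequences.

1. *The gate $b_j$ is ready if and only if it is primed, it is unturned, and $j\neq t+1$.* The guard $h$ blocks every turned $b_j$, and the guard $c_t$ blocks $b_{t+1}$. For any other unturned $b_j$, the gate $c_{j-1}$ is unturned by (I), so both guards agree with $b_j$.

2. *The gate $c_j$ is primed (equivalently, ready) if and only if it is unturned and $b_j,b_{j+1}$ are turned.* Indeed, a turned $c_j$ agrees with its input $b_j$. In particular, $c_{t+1}$ is not primed.

3. *The hub $h$ is primed if and only if $b_{t+1},c_{t+1}$ are the only unturned gates.* Since $c_{t+1}$ agrees with $h$, all other $c_j$ have to be turned, and then so are the corresponding $b_j$.

Initially only $b_0,c_0$ are turned, so (I) holds. By facts 1 and 2, the firing of a $b$- or $c$-gate turns an unturned gate outside lane $t+1$, and $c_j$ is turned only after both of its inputs. This preserves (I). By fact 3, the firing of $h$ leaves exactly $b_{t+1},c_{t+1}$ turned, which gives (I) for round $t+1$. No other firing affects (I), so the claim follows.

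The argument also shows that in a completed round $t$, the gates $b_t$ and $b_{t+1}$ rest, while every other $b_j$ fires exactly once.

**Proof of (a).** Let $(f,g)$ be one of the pairs $(h^{i-1},a_j)$, $(a_j,b_j)$ and $(b_{j+1},c_j)$. Then $f$ is an input of the ordinary gate $g$, and $g$ is a guard of $f$ unless $f$ is the source, which is never ready. If $f$ is ready, the two gates agree, so $g$ is not primed. This settles both connections between $f$ and $g$.

Three kinds of connections remain: $b_j$ as an input of $c_j$, $c_j$ as an input of $h$, and $h$ as a guard of $b_j$. If $c_j$ is primed, then $b_j$ is turned and hence not ready. If $h$ is primed, then facts 1–3 show that no $b$- or $c$-gate of its level is ready, which settles the other two kinds. ∎

**Loads.** Define the *load* of lane $j$ as
$$\ell_j=[h^{i-1}\ne a_j]+[a_j\ne b_j]\ \ge 0,$$
where a bracket is $1$ if its condition holds and $0$ otherwise. Initially, $\ell_j=2-[j=0]$. A firing of $h^{i-1}$ raises $\ell_j$ by one, because $a_j$ is a guard of $h^{i-1}$. A firing of $a_j$ leaves $\ell_j$ unchanged, and a firing of $b_j$ lowers it by one.

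Suppose that $h^{i-1}$ has fired $s$ times and $h$ has fired $t$ times. Let $\nu_j$ count the integers in $\{1,\dots,t\}$ that are congruent to $j$ modulo $k$. Note that $\nu_j\ge\lfloor t/k\rfloor=\nu_{t+1}$.

If $b_j$ is unturned, then $j\neq t$, and $b_j$ has not fired in the current round. Among the earlier rounds $u=0,\dots,t-1$, it rested in the $\nu_j$ rounds with $u+1\equiv j$ and in the $\nu_j+[j=0]$ rounds with $u\equiv j$. It has thus fired $t-2\nu_j-[j=0]$ times, and we obtain
$$\ell_j=2+s-t+2\nu_j\qquad\text{whenever $b_j$ is unturned.}\tag{$*$}$$

**Proof of (b).** Consider the final configuration, in which no gate is ready. Suppose that all guards of $h=h^i$ agree with it, as is vacuously true for $i=L$. We show that $t=s+2+2\lfloor t/k\rfloor$, and that all guards of $h^{i-1}$ agree with $h^{i-1}$.

Since $h$ is not ready, it is not primed. It follows that some $b_j$ with $j\ne t+1$ is unturned. Otherwise, fact 3 and (I) would give an unturned $c_m$ with $m\notin\{t,t+1\}$, and this gate would be ready by fact 2.

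Consider any such $b_j$. By fact 1 it is not primed, so it agrees with $a_j$. Thus $a_j$ agrees with its guard, and it cannot be primed either. Hence $\ell_j=0$. Now $(*)$ gives $0\le\ell_{t+1}\le\ell_j=0$, and therefore
$$t=s+2+2\lfloor t/k\rfloor .$$

We have seen that every lane whose $b$-gate is unturned has load $0$. In these lanes the $a$-gate agrees with $h^{i-1}$, and they also show that $h^{i-1}$ agrees with $h$. In any other lane $m$, the gate $b_m$ therefore differs from $h^{i-1}$. If $a_m$ also differed from $h^{i-1}$, it would be ready. So all $a$-gates of level $i$ agree with $h^{i-1}$.

By downward induction on $i$, the identity holds on every level. It implies $t>s+2t/k$, that is, $t>\frac{k}{k-2}\,s$. On level $1$ it gives $t\ge2\ge\frac{k}{k-2}$, and the bound follows. ∎

## 6 Benevolent Case

We now prove the main theorem. It contains both Theorem 1 and Theorem 2 of [7].

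**Theorem 2.** *Let $\lambda\in(0,1)$ and $k=\lceil\Lambda\rceil+2$. For every $L\ge1$, there is a node-weighted graph with $n=4(3k+1)L+4$ nodes and maximum degree at most $2k+1$, together with an initial state, such that every run under proportional switching has at least $\left(\frac{k}{k-2}\right)^L$ and fewer than $2^n$ steps. In particular, these sparse graphs have stabilization time $2^{\Theta(n)}$ in the models SA, SB and CB.*

**The graph.** Since $\Lambda>1$, we have $k\ge4$. Take the circuit of Section 5, and replace each gate $g$, including the source, by a path
$$p_g - x_g - q_g - y_g .$$
Add an edge $y_fp_g$ for every input $f$ of $g$, and an edge $y_fx_g$ for every guard $f$ of $g$. Each gate has at most $k$ inputs and $k$ guards, and is itself an input of at most $k$ gates and a guard of at most $k$ gates. The degrees are therefore at most $2k+1$.

Informally, $p_g$ tests the inputs, $x_g$ tests the guards, and $q_g$ relays the result to $y_g$, which displays the value of the gate.

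An $x$- or $y$-node has *value* $1$ if it is black and $0$ if it is white. For $p$- and $q$-nodes we use the opposite convention. Thus a path edge or input edge is a conflict when the values of its endpoints *differ*, while a guard edge is a conflict when they *agree*. Initially, all four nodes of $g$ carry the initial value of $g$.

**The weights.** Give $h^i$ the height $4(L-i)$, and place the $c$-, $b$- and $a$-gates of level $i$ one, two and three units higher, respectively. Every input of a gate is then exactly one unit higher than the gate. Fix a constant $B$ with
$$B\ge2k\Lambda^2\qquad\text{and}\qquad B>\frac{k}{\Lambda-1}.$$
For a gate $g$ of height $r$, set
$$w(y_g)=B^{2r},\qquad w(x_g)=B^{2r+1},\qquad w(q_g)=B^{8L+2+r},$$
$$w(p_g)=\Lambda\, w(q_g)-\sum_{f\text{ guard of }g}w(y_f).$$
Heights lie between $0$ and $4L$, so every $x$- or $y$-node of the graph weighs at most $w(q_g)/B$. Since $\Lambda-k/B>1$, it follows that
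$$w(q_g)<w(p_g)\le\Lambda\, w(q_g).$$

**Behavior of the four nodes.** We determine when each node is switchable.

- *The node $y_g$ follows $q_g$.* It has at most $2k$ other neighbors. Each is an $x$-node or the $p$-node of a gate of height $r-1$, and so weighs at most $\Lambda w(q_g)/B$. Together they weigh at most $w(q_g)/\Lambda$.

- *The node $q_g$ follows $x_g$,* because $w(x_g)=B\,w(y_g)$.

- *The node $x_g$ is switchable if and only if $W_O\le w(q_g)$,* because its neighbors weigh exactly $(\Lambda+1)w(q_g)$ in total. In particular, it is not switchable without a conflict with $p_g$. If it conflicts with $p_g$ but not with $q_g$, then it is switchable exactly when all guard edges at $x_g$ are conflicts.

- *Let $g$ not be the source, and let $m$ count the inputs $f$ for which $y_f$ has the same value as $p_g$. If $g$ is ordinary, then $p_g$ is switchable exactly when $m=0$. If $g$ is a hub, then $p_g$ is switchable exactly when $m\le1$.*

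To check the last statement, rescale the weights so that each input node $y_f$ weighs $1$. The only other neighbor of $p_g$ is $x_g$, whose weight $\delta=1/B$ satisfies $\Lambda\delta\le1$ and $1+\delta<\Lambda$. An ordinary gate has one or two inputs, so
$$\begin{aligned}
m=0:&\quad W_S\ge1\ge\Lambda\delta\ge\Lambda W_O,\\
m\ge1:&\quad W_S\le1+\delta<\Lambda\le\Lambda W_O.
\end{aligned}$$
A hub has $k=\lceil\Lambda\rceil+2$ inputs, so
$$\begin{aligned}
m\le1:&\quad W_S\ge k-1\ge\Lambda+1\ge\Lambda(1+\delta)\ge\Lambda W_O,\\
m\ge2:&\quad W_S\le k-2+\delta<\Lambda+1+\delta<2\Lambda\le\Lambda W_O.
\end{aligned}$$

**Good states.** Given a state of the graph, assign to each gate $g$ the value of $y_g$. Call the state *good* if this configuration is reachable, and every gate $g$ satisfies two conditions:

- The nodes of its path whose value differs from that of $y_g$ form an initial segment of $p_g,x_g,q_g$. We denote its length by $\pi(g)\in\{0,1,2,3\}$.
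- If $\pi(g)\ge1$, then $g$ is primed. If $\pi(g)\ge2$, then $g$ is ready.

The initial state is good, with $\pi(g)=0$ for all $g$. In a good state, the switchable nodes are exactly the following.

| $\pi(g)$ | Switchable nodes on the path of $g$ |
|---|---|
| $0$ | $p_g$ if $g$ is primed, otherwise none |
| $1$ | $x_g$ if $g$ is ready, otherwise none |
| $2$ | $q_g$ |
| $3$ | $y_g$ |

For $x_g$, $q_g$ and $y_g$, this follows directly from the behavior described above, since the only conflict on the path is at the end of the initial segment. The same goes for $p_g$ when $\pi(g)=0$. (The source always has $\pi(g)=0$, and its $p$-node has no conflict.)

It remains to consider $p_g$ when $\pi(g)\ge1$. Then $g$ is primed, and the inputs that differ from $g$ agree with $p_g$. This gives $m\ge1$ for an ordinary gate and $m\ge k-1\ge2$ for a hub, so $p_g$ is not switchable.

**Every step preserves goodness.** Switch any set of switchable nodes in a good state, and let $F$ be the set of gates whose $y$-nodes switch. These gates had $\pi(g)=3$, so they were ready. By Theorem 1(a), none of them is an input or guard of another. They can therefore be fired one after the other, and the new configuration is reachable.

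Each gate in $F$ now has $\pi(g)=0$. For any other gate, the initial segment stays the same or grows by one node. By goodness and the table, if its new length is at least $1$, then the gate was primed before the step, and if it is at least $2$, then the gate was ready. By Theorem 1(a), $F$ contains no input of a primed gate and no guard of a ready gate. Hence the gate is still primed or ready, respectively, and the new state is good.

**Length of a run.** We have shown that every run consists of good states, and that the switches of its $y$-nodes form a firing sequence of the circuit.

In a good state, no two switchable nodes are adjacent. On a single path this is clear from the table. Between paths it follows from Theorem 1(a), since a switchable $x$- or $y$-node belongs to a ready gate and a switchable $p$-node to a primed gate. By Section 4, every run thus reaches a stable state in fewer than $2^n$ steps.

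By the table, the path of a ready gate always contains a switchable node, so no gate is ready in the stable state. Theorem 1(b) now shows that the node $y_{h^L}$ has switched at least $\left(\frac{k}{k-2}\right)^L$ times. A node switches at most once per step, which completes the proof of Theorem 2. ∎

## Appendix A: Generalization to More Colors

Suppose there are $\gamma\ge3$ colors. A switching node moves to a color of least weight $W_{\min}$ in its neighborhood, and only does so if $W_{\min}<W_S$. Let $W$ be the weight of the whole neighborhood. Three versions of the proportional rule are considered in [7]:
$$\text{(a) } W_S\ge\Lambda W_{\min},\qquad\text{(b) } W_S-W_{\min}\ge\lambda W,\qquad\text{(c) } W_S\ge\rho W .$$

Take the graph of Theorem 2 for a parameter $\Lambda_0>1$. For a node $v$, let $T$ be the weight of its neighborhood divided by $\Lambda_0+1$, so that $v$ is switchable exactly when $W_O\le T$. For each extra color, attach to $v$ a leaf of that color and of weight $2T$. Now $W=(\Lambda_0+2\gamma-3)T$.

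Suppose that all original nodes are black or white, and let $W_O$ still refer to the opposite one of these two colors. The leaves have no conflicts and do not move. For an original node, there are two cases.

- If $W_O\le T$, then $W_S\ge\Lambda_0T$, and the opposite color is the unique lightest one.
- If $W_O>T$, then $W_S<\Lambda_0T$, and every color other than the node's own weighs more than $T$.

Set
$$\Lambda=\Lambda_0,\qquad\lambda=\frac{\Lambda_0-1}{\Lambda_0+2\gamma-3},\qquad\rho=\frac{\Lambda_0}{\Lambda_0+2\gamma-3}$$
in rules (a), (b) and (c), respectively. Each rule then permits a switch in the first case and forbids it in the second, so the runs are exactly those of the two-color graph.

Varying $\Lambda_0$ yields every $\Lambda>1$, every $\lambda\in(0,1)$, and every $\rho\in\left(\frac1{2\gamma-2},1\right)$. The last range includes all thresholds from the average share $1/\gamma$ upwards. For constant $\gamma$, the degrees remain bounded and the number of nodes grows by a constant factor, so stabilization time is still $2^{\Theta(n)}$.

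For rule (a), any leaf weight above $T$ works. All leaves of one color can then be merged into a single node with the largest of their weights. As in [7], this allows up to $\Theta(n)$ colors under rule (a), although the graph is then no longer sparse.
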